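\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\sfA}{\mathsf A}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfK}{\mathsf K}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfU}{\mathsf U}
\newcommand{\ii}{\mathsf i}
\newcommand{\dd}{\mathsf d}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}

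\title[The MIT bag model on arbitrary cones]{Self-adjointness for the MIT bag model on cones with arbitrary Lipschitz cross-section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the massless Dirac operator with MIT bag boundary conditions on a three-dimensional cone over an arbitrary Lipschitz open set $\Sigma\subset\dS^2$. We prove that it is always essentially self-adjoint on functions vanishing near the tip. We also give a necessary and sufficient condition for the domain of its closure to consist of $H^1$-functions, and this condition holds for every cross-section of class $C^2$. For circular cones this proves a conjecture of Cassano and Lotoreichik. The proof rests on the bound $\lambda^2|\Sigma|\ge2\pi$ for the eigenvalues of the spin-orbit operator. This bound was known for smooth simply connected $\Sigma$, and we obtain it for any number of holes from a sharp criterion for zero modes of planar Dirac operators with non-negative mass. As consequences we get a Hardy inequality with a constant bounded from below uniformly over all cones, stability under Coulomb-type perturbations, and $H^1$-self-adjointness on bounded domains with conical points.
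\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the massless Dirac operator $\sfD_\Sigma$ with MIT bag boundary conditions on the cone
\[
\cC_\Sigma:=\{r\xi\colon r>0,\ \xi\in\Sigma\}\subset\R^3 .
\]
Here $\Sigma$ is a non-empty open subset of the unit sphere with Lipschitz boundary and $\ov\Sigma\ne\dS^2$. The cone need not be convex or rotationally symmetric, and $\Sigma$ may have any number of holes. The operator is first defined on functions supported away from the tip. We ask whether the tip creates deficiency indices, and how regular the functions in the domain of the closure are.

On bounded $C^2$-domains the MIT bag operator is self-adjoint on $H^1$-functions \cite{OV18,BHM20}. Cassano and Lotoreichik \cite[Thm.~2.3]{CL22} proved essential self-adjointness and $H^1$-regularity for circular cones of half-aperture $\omega<\pi/2$. On the basis of numerical computations they conjectured the same for all $\omega\in(0,\pi)$ \cite[Rem.~2.4]{CL22}. Pankrashkin \cite{Pa25} later established $H^1$-self-adjointness on all bounded convex domains. For general compact Lipschitz boundaries, a self-adjoint realization with domain in $H^{1/2}$ is available; see \cite{BHSS24} and, for all dimensions, \cite{BKMP26}. This does not decide whether a singular point carries deficiency indices, and concave corners in the plane do carry them \cite{LO18,PV21}. To our knowledge, the question was open for every cone with a non-convex tip.

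We show that the tip never creates deficiency indices. Moreover, the closure of $\sfD_\Sigma$ has an $H^1$-domain exactly when the planar infinite mass Dirac operator on the stereographic image of $\Sigma$ has one. Thus regularity can be lost only because of edges. In particular, the conjecture of \cite{CL22} is true, and it remains true for all cones with smooth cross-section.

As is usual for conical singularities \cite{Ch85,CL22}, the problem reduces to showing that the spin-orbit operator on $\Sigma$ has no spectrum in $[-\frac12,\frac12]$. We prove that its eigenvalues satisfy
\begin{equation}\label{eq:intro}
\lambda^2|\Sigma|\ge 2\pi ,
\end{equation}
which suffices because $|\Sigma|<4\pi$. The use of geometric eigenvalue bounds for this purpose was suggested in \cite[Rem.~2.5]{CL22}. For smooth simply connected $\Sigma$, inequality \eqref{eq:intro} amounts to Raulot's version \cite{Ra06} of B\"ar's inequality \cite{Ba92}; see \cite{BFSV17b} for planar domains. For such $\Sigma$, circular caps included, one could therefore replace our Section~\ref{sec:2D} by \cite{Ra06}. However, that argument uses the Gauss--Bonnet formula and produces $2\pi\chi(\Sigma)$ on the right-hand side, which is not positive once a domain has a hole. The recent Faber--Krahn inequality of Ammari and Qiu \cite{AQ26} is also restricted to smooth simply connected planar domains. Our main new ingredient is a proof of \eqref{eq:intro} that does not depend on the topology.

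The idea is to replace the boundary by a variable mass $m\ge0$ on the whole plane, and to optimize the mass and the electric potential together. The resulting problem is conformally invariant and has no boundary. For a minimizer, a certain quadratic differential is holomorphic and hence zero, and this determines the minimum. Several parts of this scheme have precedents. The mass interpretation of the boundary condition is due to Berry and Mondragon \cite{BM87}. The vanishing argument is modelled on Hopf's theorem on spheres of constant mean curvature \cite{Ho83}, written in the spinorial language of \cite{Fr98}. Conformal minimizers of Dirac eigenvalues were linked to such surfaces by Ammann \cite{Am09}. Integral criteria for zero modes were developed by Frank and Loss \cite{FL20,FL22}. The scalar quadratic form in Proposition~\ref{prop:form} is a weighted version of the one introduced in \cite{ABLO21}.

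Section~\ref{sec:main} contains the definitions and the main results. In Section~\ref{sec:pre} we collect known facts and write the spin-orbit expression in stereographic coordinates. Section~\ref{sec:2D} is devoted to the two-dimensional inequalities. In Section~\ref{sec:decomp} we separate variables and prove the results on cones. Appendix~\ref{app} supplies two standard lemmas on planar Dirac systems.

\section{Setting and the main results}\label{sec:main}

\subsection{Definition of the operator}
Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, and set
\[
\alpha_j:=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta:=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},\qquad \cD:=-\ii\alpha\cdot\nabla .
\]
We write $\Psi=(\Psi^\uparrow,\Psi^\downarrow)$ with $\Psi^\uparrow,\Psi^\downarrow\in\C^2$, and $\nu$ for the outer unit normal. The MIT bag condition is
\begin{equation}\label{eq:MIT}
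\Psi+\ii\beta(\alpha\cdot\nu)\Psi=0,\qquad\text{equivalently}\qquad \Psi^\uparrow=-\ii(\sigma\cdot\nu)\Psi^\downarrow .
\end{equation}
For a first-order expression $\mathcal A$ on an open set $U$ we put
\[
H^{1/2}_{\mathcal A}(U):=\{f\in H^{1/2}(U)\colon \mathcal Af\in L^2(U)\},
\]
with the norm $\|f\|_{H^{1/2}}+\|\mathcal Af\|_{L^2}$. We often omit the target space from the notation. In all cases below, such functions have boundary traces in $L^2$; see Proposition~\ref{prop:known}. In $L^2(\cC_\Sigma;\C^4)$ we define $\sfD_\Sigma\Psi:=\cD\Psi$ on
\[
\dom\sfD_\Sigma:=\big\{\Psi\in H^{1/2}_{\cD}(\cC_\Sigma)\colon \operatorname{supp}\Psi\text{ is compact in }\ov{\cC_\Sigma}\setminus\{0\},\ \eqref{eq:MIT}\text{ holds}\big\}.
\]
The boundary form $\langle(\alpha\cdot\nu)\Psi,\Psi'\rangle_{\C^4}$ vanishes if both vectors satisfy \eqref{eq:MIT}. Hence Green's formula on the Lipschitz sets $\cC_\Sigma\cap\{a<|x|<b\}$ shows that $\sfD_\Sigma$ is symmetric. We also set
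\[
\cH_\Sigma:=\{\Psi\in H^1(\cC_\Sigma;\C^4)\colon \eqref{eq:MIT}\text{ holds a.e. on }\p\cC_\Sigma\}.
\]

Let $\cK:=I_2+\sigma\cdot(-\ii x\times\nabla)$ be the two-component spin-orbit expression. The spin-orbit operator in $L^2(\Sigma;\C^2)$ is
\[
\sfK_\Sigma f:=\cK f,\qquad \dom\sfK_\Sigma:=\{f\in H^{1/2}_{\cK}(\Sigma)\colon (\sigma\cdot\nu)f=-f\text{ on }\p\Sigma\}.
\]

Finally, identify $\R^2$ with $\C$ and write $\p=\p_z$, $\pb=\p_{\bar z}$. For $\varphi=(u,v)$ put
\[
\cT\varphi:=(-2\p v,\,2\pb u).
\]
Let $\Omega\subset\C$ be a bounded Lipschitz open set, and regard its outer unit normal $n$ as a complex number. The planar infinite mass Dirac operator is
\[
\sfT_\Omega\varphi:=\cT\varphi,\qquad\dom\sfT_\Omega:=\{\varphi\in H^{1/2}_{\cT}(\Omega)\colon v=-nu\text{ on }\p\Omega\}.
\]
The substitution $v\mapsto-\ii v$ brings it to the customary form $-\ii(\sigma_1\p_1+\sigma_2\p_2)$ with the boundary condition $v=\ii nu$.

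After a rotation we may assume that $(0,0,-1)\notin\ov\Sigma$. The image $\Omega_\Sigma$ of $\Sigma$ under the stereographic projection from this point is then a bounded Lipschitz open set.

\subsection{Main results}
We begin with the spectral gap.

\begin{thm}\label{thm:gap}
The operator $\sfK_\Sigma$ is self-adjoint, and its spectrum is discrete and symmetric about the origin. The smallest modulus $\lambda_\Sigma$ of its eigenvalues satisfies
\[
\lambda_\Sigma\ge\sqrt{\frac{2\pi}{|\Sigma|}}>\frac1{\sqrt2}.
\]
The first inequality is an equality for a hemisphere.
\end{thm}

For $\lambda\in\R$ consider, in $L^2(\R_+;\C^2)$, the fiber operator
\[
\mathbf d_\lambda:=\begin{pmatrix}0&-\frac{\dd}{\dd r}-\frac\lambda r\\ \frac{\dd}{\dd r}-\frac\lambda r&0\end{pmatrix},\qquad\dom\mathbf d_\lambda:=C_0^\infty(\R_+;\C^2).
\]

\begin{thm}\label{thm:main}
Let $\Sigma\subset\dS^2$ be a non-empty Lipschitz open set with $\ov\Sigma\ne\dS^2$.
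\begin{enumerate}
\item[(i)] The operator $\sfD_\Sigma$ is essentially self-adjoint, and $\ov{\sfD_\Sigma}\simeq\bigoplus_j\ov{\mathbf d_{\lambda_j}}$, where $\lambda_j$ are the eigenvalues of $\sfK_\Sigma$ counted with multiplicity.
\item[(ii)] One has $\cH_\Sigma\subset\dom\ov{\sfD_\Sigma}$, with equality if and only if $\dom\sfT_{\Omega_\Sigma}\subset H^1(\Omega_\Sigma;\C^2)$. In particular, equality holds whenever $\p\Sigma$ is of class $C^2$.
\item[(iii)] If $\p\Sigma$ is of class $C^\infty$, then the functions in $C_0^\infty(\ov{\cC_\Sigma}\setminus\{0\};\C^4)$ that satisfy \eqref{eq:MIT} form a core for $\ov{\sfD_\Sigma}$.
\end{enumerate}
\end{thm}

Taking for $\Sigma$ a spherical cap, we obtain the statement conjectured in \cite{CL22}.

\begin{cor}\label{cor:circ}
On a circular cone of any half-aperture $\omega\in(0,\pi)$, the MIT bag operator is essentially self-adjoint on smooth functions compactly supported away from the tip. The domain of its closure consists of all $H^1$-functions satisfying \eqref{eq:MIT}.
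\end{cor}

\begin{remark}
The planar condition in (ii) also holds if $\Omega_\Sigma$ is convex \cite{Pa25}, and it fails for piecewise smooth domains with a concave corner \cite{LO18,PV21}. Part (i) is valid in both cases.
\end{remark}

The gap also yields a Hardy inequality and a perturbation result.

\begin{thm}\label{thm:hardy}
For all $\Psi\in\dom\ov{\sfD_\Sigma}$,
\begin{equation}\label{eq:hardy}
\int_{\cC_\Sigma}|\cD\Psi|^2\,\dd x\ge\Big(\lambda_\Sigma-\frac12\Big)^2\int_{\cC_\Sigma}\frac{|\Psi|^2}{|x|^2}\,\dd x .
\end{equation}
The constant is optimal, and it exceeds $(\sqrt2-1)^2/4$ for every $\Sigma$.

Let $\mathbb V\colon\cC_\Sigma\to\C^{4\times4}$ be measurable and Hermitian, and let $\gamma:=\sup|x||\mathbb V(x)|$. If $\gamma\le\lambda_\Sigma-\frac12$, then $\sfD_\Sigma+\mathbb V$ is essentially self-adjoint. If $\gamma<\lambda_\Sigma-\frac12$, then $\ov{\sfD_\Sigma}+\mathbb V$ is self-adjoint on $\dom\ov{\sfD_\Sigma}$.
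\end{thm}

\begin{remark}
For a circular cone, $|\Sigma|=4\pi\sin^2(\omega/2)$, so that
\[
\lambda_\Sigma-\frac12\ge\frac1{\sqrt2\sin(\omega/2)}-\frac12 .
\]
For $\omega<\pi/2$ the right-hand side is strictly larger than the value $\frac\pi{4\omega}$ in \cite[Thm.~2.10 and Prop.~2.11]{CL22}. Indeed, the difference vanishes at $\pi/2$, and its derivative is at most $(\frac\pi4-1)\omega^{-2}<0$ on $(0,\pi/2]$. We do not claim that $1/\sqrt2$ is the infimum of $\lambda_\Sigma$ over all $\Sigma$.
\end{remark}

By localization we can treat bounded domains.

\begin{cor}\label{cor:bounded}
Let $U\subset\R^3$ be a bounded open set. Suppose that near each boundary point $U$ coincides with a bounded $C^2$-domain, a bounded convex domain, or a translate of a cone $\cC_\Sigma$ with $\p\Sigma$ of class $C^2$. Then $\cD$ is self-adjoint on the functions in $H^1(U;\C^4)$ satisfying \eqref{eq:MIT}.
\end{cor}

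\begin{remark}
Essential self-adjointness and the $H^1$-statements extend to the quantum dot conditions $\Psi^\uparrow=-\ii\kappa(\sigma\cdot\nu)\Psi^\downarrow$ with $\kappa\in\R\setminus\{0\}$, by the congruence used in \cite{CL22,PV21,DP26}. For $\kappa>0$ the corresponding operator is $M\sfD_\Sigma M$ with $M=\kappa^{-1/2}I_2\oplus\kappa^{1/2}I_2$. The sign of $\kappa$ is reversed by interchanging $\Psi^\uparrow$ and $\Psi^\downarrow$.
\end{remark}

Theorem~\ref{thm:gap} is a special case of the following planar result.

\begin{thm}\label{thm:planar}
Let $\Omega\subset\C$ be a bounded Lipschitz open set, not necessarily simply connected, and let $W\in C(\ov\Omega)$ be positive. If $\sfT_\Omega\varphi=\lambda W\varphi$ with $\lambda\in\R$ and $\varphi\neq0$, then
\[
\lambda^2\int_\Omega W^2\ge2\pi .
\]
\end{thm}

For $W=1$, this removes the assumption of simple connectedness from the infinite mass case of \cite[Thm.~1]{BFSV17b}. We derive it from a criterion for zero modes on the whole plane. Call a pair of real functions $V,m\in L^2(\C)$ \emph{critical} if $m\ge0$ and the equation
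\begin{equation}\label{eq:zero}
(\cT+m\sigma_3-V)\varphi=0
\end{equation}
has a non-zero distributional solution $\varphi\in L^4(\C;\C^2)$.

\begin{thm}\label{thm:zero}
For every $\eps>0$ and every critical pair $(V,m)$,
\begin{equation}\label{eq:sharp}
\int_\C(V^2+\eps m^2)\ge2\pi\Big(1+\sqrt\eps\arctan\frac1{\sqrt\eps}\Big),
\end{equation}
and the bound is attained for each $\eps$. In particular, $\int_\C V^2\ge2\pi$.
\end{thm}

For $m=0$, the limit $\eps\to\infty$ gives B\"ar's constant $4\pi$.

\section{Preliminaries}\label{sec:pre}

\subsection{Dirac operators on Lipschitz sets}
We use the following known results.

\begin{prop}\label{prop:known}
\begin{enumerate}
\item[(i)] Let $U$ be a bounded Lipschitz open set in $\R^3$ with $\mathcal A=\cD$, or in $\R^2$ with $\mathcal A=\cT$. Then $C^\infty(\ov U)$ is dense in $H^{1/2}_{\mathcal A}(U)$, and the trace extends to a bounded map $H^{1/2}_{\mathcal A}(U)\to L^2(\p U)$; see \cite[Lem.~4.1]{BHSS24} and \cite[Sec.~3]{BKMP26}.
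\item[(ii)] For every bounded Lipschitz open set $\Omega\subset\C$, the operator $\sfT_\Omega$ is self-adjoint; see \cite[Sec.~3]{BKMP26}.
\item[(iii)] If $\p\Omega$ is of class $C^2$, then the restriction of $\sfT_\Omega$ to $H^1$-functions is self-adjoint \cite{BFSV17a}. Hence $\dom\sfT_\Omega\subset H^1(\Omega;\C^2)$.
\end{enumerate}
\end{prop}

By (i), Green's formula holds in these spaces. In the plane it reads
\begin{equation}\label{eq:green}
\int_\Omega\big(2\pb u\,\bar v+u\,\ov{2\p v}\big)=\int_{\p\Omega}nu\bar v\,\dd s,\qquad(u,v)\in H^{1/2}_\cT(\Omega).
\end{equation}
The conjugation $\mathsf C(u,v):=(\bar v,\bar u)$ anticommutes with $\cT$ and with $\sigma_3$, and it preserves $\dom\sfT_\Omega$.

\subsection{The one-dimensional Dirac operators}

\begin{lem}\label{lem:1D}
Let $|\lambda|\ge1/\sqrt2$. Then $\mathbf d_\lambda$ is essentially self-adjoint, and for all $\psi\in\dom\mathbf d_\lambda$,
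\[
\big(|\lambda|-\tfrac12\big)\|\psi/r\|\le\|\mathbf d_\lambda\psi\|,\qquad |\lambda|\,\|\psi/r\|\le4\|\mathbf d_\lambda\psi\|,\qquad\|\psi'\|\le5\|\mathbf d_\lambda\psi\| .
\]
The constant in the first inequality is optimal.
\end{lem}

\begin{proof}
Essential self-adjointness holds for all $|\lambda|\ge\frac12$ by \cite[Prop.~3.6\,(ii)]{CL22}. For $g\in C_0^\infty(\R_+)$, integration by parts gives
\[
\|g'\mp\lambda g/r\|^2=\|g'\|^2+(\lambda^2\mp\lambda)\|g/r\|^2 .
\]
The sharp Hardy inequality $\|g'\|^2\ge\frac14\|g/r\|^2$ now yields the first estimate and its optimality. The second estimate follows from $|\lambda|/(|\lambda|-\frac12)\le2+\sqrt2$, and the third from the triangle inequality.
\end{proof}

\subsection{The spin-orbit expression in stereographic coordinates}
We parametrize the sphere by
\[
\xi(z)=\frac{(2\operatorname{Re}z,\,2\operatorname{Im}z,\,1-|z|^2)}{1+|z|^2}.
\]
The round metric is then $W_0^2|\dd z|^2$, where $W_0:=2/(1+|z|^2)$. The orthogonal vectors $e_+:=(1,z)^\top$ and $e_-:=(-\bar z,1)^\top$ satisfy $|e_\pm|^2=1+|z|^2$ and $(\sigma\cdot\xi)e_\pm=\pm e_\pm$.

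\begin{lem}\label{lem:stereo}
The map $(u,v)\mapsto f:=2^{-1/2}(ue_++ve_-)$ is unitary from $L^2(\Omega_\Sigma,W_0;\C^2)$ onto $L^2(\Sigma;\C^2)$ and preserves Sobolev regularity. It transforms $W_0^{-1}\sfT_{\Omega_\Sigma}$ into $\sfK_\Sigma$. Moreover, $\cK$ anticommutes with $\sigma\cdot\xi$.
\end{lem}

\begin{proof}
The map is given by a smooth invertible matrix, and $|f|^2W_0^2=W_0(|u|^2+|v|^2)$. This proves the first assertion.

In polar angles, $z=\tan(\theta/2)e^{\ii\phi}$. The components of $L=-\ii x\times\nabla$ satisfy $L_3=-\ii\p_\phi$ and $L_1\pm\ii L_2=e^{\pm\ii\phi}(\pm\p_\theta+\ii\cot\theta\,\p_\phi)$. Applying these vector fields to $z$ and $\bar z$, we find
\[
\cK=\begin{pmatrix}1+z\p-\bar z\pb&-\p-\bar z^2\pb\\ z^2\p+\pb&1-z\p+\bar z\pb\end{pmatrix}.
\]
It follows that
\[
\cK(ue_+)=(1+|z|^2)(\pb u)\,e_-,\qquad\cK(ve_-)=-(1+|z|^2)(\p v)\,e_+ .
\]
Thus $\cK$ corresponds to $W_0^{-1}\cT$. Since $\sigma\cdot\xi$ corresponds to $\sigma_3$, it anticommutes with $\cK$.

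It remains to compare the boundary conditions. By conformality, the derivative of $\xi$ in the direction $n$ is $W_0\nu$. Differentiating $(\sigma\cdot\xi)e_+=e_+$ in this direction, we get
\[
W_0(\sigma\cdot\nu)e_+=(I_2-\sigma\cdot\xi)(0,n)^\top=W_0\,n\,e_- .
\]
Hence $(\sigma\cdot\nu)e_+=ne_-$ and $(\sigma\cdot\nu)e_-=\bar ne_+$. Therefore $(\sigma\cdot\nu)f=-f$ if and only if $v=-nu$.
\end{proof}

\subsection{The free planar Dirac operator}\label{ssec:free}
The symbol of $\cT$ is Hermitian, and $\cT^2=-\Delta$. The inverse $\cT^{-1}$ is the convolution with a kernel of norm $(2\pi|z|)^{-1}$. For $1<p<2$ it maps $L^p$ boundedly to $L^q$ with $\frac1q=\frac1p-\frac12$, and $\nabla\cT^{-1}$ is bounded in $L^p$. These are the Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities.

We write $\dot H^{1/2}$ for the homogeneous Sobolev space on $\C$. It embeds continuously into $L^4$ and compactly into $L^2_{\rm loc}$, and by duality $L^{4/3}\subset\dot H^{-1/2}$. If $\varphi\in L^4$ and $\cT\varphi\in L^{4/3}$, then $\varphi=\cT^{-1}\cT\varphi$, because the difference is harmonic and belongs to $L^4$. Consequently,
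\begin{equation}\label{eq:apriori}
\|\varphi\|_{\dot H^{1/2}}+\|\nabla\varphi\|_{4/3}\le C\|\cT\varphi\|_{4/3}.
\end{equation}
This applies to every $L^4$-solution of \eqref{eq:zero}.

We also need the refined Sobolev inequality of G\'erard, Meyer and Oru \cite[Thm.~1.43]{BCD11}. There is a Schwartz function $\vartheta$ such that, for all $\varphi\in\dot H^{1/2}$,
\begin{equation}\label{eq:GMO}
\|\varphi\|_4^2\le C\|\varphi\|_{\dot H^{1/2}}\,\sup_{R>0}R^{3/2}\|\vartheta(R\,\cdot)*\varphi\|_\infty .
\end{equation}
Throughout, $\eta(z):=(1+|z|^2)^{-1}$. Note that $\eta\in L^2(\C)$.

\section{Spectral analysis of the two-dimensional model operator}\label{sec:2D}

\subsection{Zero modes with non-negative mass}
In this subsection we fix $\eps>0$ and write $E(V,m):=\int_\C(V^2+\eps m^2)$. For $\varphi=(u,v)$ we put
\[
\rho:=|u|^2+|v|^2,\qquad\tau:=|v|^2-|u|^2 .
\]
With $w_\pm:=m\pm V$, equation \eqref{eq:zero} becomes
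\begin{equation}\label{eq:system}
2\pb u=w_+v,\qquad2\p v=w_-u .
\end{equation}

We start with an example. Let $y:=(|z|^2-1)/(|z|^2+1)$ and $y_+:=\max(y,0)$, and set
\begin{equation}\label{eq:example}
V:=\frac{W_0}{1+y_+^2/\eps},\qquad m:=\frac{y_+V}{\eps},\qquad u:=\exp\Big(-\int_0^{|z|}r\,w_+(r)\,\dd r\Big),\qquad v:=-zu .
\end{equation}
The first equation in \eqref{eq:system} holds by the definition of $u$. The second reduces to $V+my=W_0$, which also holds. Since $w_+=2r^{-2}+O(r^{-4})$ at infinity, we have $\varphi=O(|z|^{-1})$ and so $\varphi\in L^4$. Thus critical pairs exist.

\begin{lem}\label{lem:exist}
The functional $E$ attains its infimum over the critical pairs. There is a minimizer $(V,m)$ with $V_+\not\equiv0$.
\end{lem}

\begin{proof}
Let $(V_k,m_k)$ be a minimizing sequence, with solutions $\varphi_k$ normalized by $\|\varphi_k\|_4=1$. By H\"older's inequality and \eqref{eq:apriori}, the sequence $\varphi_k$ is bounded in $\dot H^{1/2}$. By \eqref{eq:GMO}, there are $R_k>0$ and $z_k\in\C$ with
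\[
R_k^{3/2}\big|(\vartheta(R_k\,\cdot)*\varphi_k)(z_k)\big|\ge c>0 .
\]
Replace $\varphi_k$ by $R_k^{-1/2}\varphi_k(z_k+\cdot/R_k)$, and $(V_k,m_k)$ by $R_k^{-1}(V_k,m_k)(z_k+\cdot/R_k)$. This preserves the equation, the value of $E$, and the norms of $\varphi_k$ in $L^4$ and $\dot H^{1/2}$. After this change, $|\int\vartheta(-z)\varphi_k(z)|\ge c$.

Along a subsequence, $V_k\rightharpoonup V$ and $m_k\rightharpoonup m\ge0$ in $L^2$, while $\varphi_k\to\varphi$ weakly in $L^4$ and strongly in $L^2_{\rm loc}$. Then $\varphi\ne0$, and \eqref{eq:zero} passes to the limit in distributions. So $(V,m)$ is critical, and it is a minimizer by weak lower semicontinuity.

Suppose that $V=0$. Then \eqref{eq:system} gives $2\pb(u\bar v)=m\rho$. Since $u\bar v\in L^2$, testing with dilated cut-off functions shows that $\int m\rho=0$. Hence $\cT\varphi=0$ and $\varphi=0$, a contradiction. Finally, $\mathsf C\varphi$ solves \eqref{eq:zero} for the pair $(-V,m)$. We may therefore assume that $V_+\not\equiv0$.
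\end{proof}

The kernel in \eqref{eq:zero} need not be one-dimensional, so the Euler--Lagrange equations require some care.

\begin{lem}\label{lem:EL}
Let $(V,m)$ be as in Lemma~\ref{lem:exist}. Then \eqref{eq:zero} has a non-zero $L^4$-solution such that
\begin{equation}\label{eq:EL}
V=\rho,\qquad \eps m=\tau_+ .
\end{equation}
\end{lem}

\begin{proof}
The Hermitian form of $\cT+m\sigma_3-V$ defines a bounded self-adjoint operator $\mathsf H$ in the Hilbert space $\dot H^{1/2}(\C;\C^2)$. The form of $\cT$ is represented by a self-adjoint unitary operator. The form of a potential $P\in L^2$ is represented by an operator of norm at most $C\|P\|_2$. The latter operator is compact, as one sees by approximating $P$ with bounded compactly supported potentials. Thus $0$ is an isolated eigenvalue of $\mathsf H$ of finite multiplicity. By \eqref{eq:apriori}, $N:=\ker\mathsf H$ is the space of $L^4$-solutions of \eqref{eq:zero}.

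Fix $0\ne\varphi\in N$. Choose an everywhere positive $V_0\in L^2$ with $\int VV_0>0$, for instance $V_0=V_++\delta\eta$ with a small $\delta>0$. Let $a,b\in L^2$ be real functions with $m+b\ge0$. Denote by $\mathsf B$ and $\mathsf B_0$ the operators representing the potentials $a-b\sigma_3$ and $V_0$. For $t\in(0,1]$ and $s\in\R$, the operator $\mathsf H+t(s\mathsf B_0-\mathsf B)$ corresponds to the pair
\begin{equation}\label{eq:pair}
\big(V+t(a-sV_0),\ m+tb\big),
\end{equation}
whose second entry is non-negative.

Put $s_0:=\int(a\rho+b\tau)\big/\int V_0\rho$ and fix $s_1<s_0$. The form of $s_1\mathsf B_0-\mathsf B$ is negative at $\varphi$. On the other hand, the form of $s_2\mathsf B_0-\mathsf B$ is positive definite on $N$ for some $s_2>s_1$, because $\dim N<\infty$.

For small $t$ and all $s\in[s_1,s_2]$, the operator $\mathsf H+t(s\mathsf B_0-\mathsf B)$ has exactly $\dim N$ eigenvalues in a fixed small neighbourhood of $0$. The lowest of them, $\mu(t,s)$, is continuous in $s$. By first-order perturbation theory, $\mu(t,s)/t$ converges as $t\to0$ to the lowest eigenvalue of the compression of $s\mathsf B_0-\mathsf B$ to $N$. Hence $\mu(t,s_1)<0<\mu(t,s_2)$ for small $t$, and $\mu(t,s)=0$ for some $s=s(t)\in(s_1,s_2)$.

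For this $s$ the pair \eqref{eq:pair} is critical, so minimality gives
\[
0\le2t\Big(\int Va+\eps\int mb-s(t)\int VV_0\Big)+O(t^2).
\]
We use $s(t)>s_1$ and $\int VV_0>0$, divide by $t$, and let first $t\to0$ and then $s_1\to s_0$. The result is
\[
\int Va+\eps\int mb\ge c\int(a\rho+b\tau),\qquad c:=\frac{\int VV_0}{\int V_0\rho}>0 .
\]
The constant $c$ does not depend on $a$ and $b$. Replacing $\varphi$ by $\sqrt c\,\varphi$, we may assume that $c=1$.

Taking $b=0$ and arbitrary $a$ gives $V=\rho$. Taking $a=0$ and $b\ge0$ gives $\eps m\ge\tau$. Taking $a=0$ and $b=-m$ then gives $m(\eps m-\tau)=0$. Therefore $\eps m=\tau_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
It suffices to prove \eqref{eq:sharp} for the minimizer $(V,m)$. Let $\varphi$ be as in Lemma~\ref{lem:EL}.

\smallskip\noindent\emph{Step 1: regularity.}
By Lemma~\ref{lem:Lq}, $\varphi\in L^q$ for all $q\in[4,\infty)$. By \eqref{eq:EL}, $|\cT\varphi|\le C|\varphi|^3$, so $\varphi\in W^{1,p}_{\rm loc}$ for all finite $p$. Using \eqref{eq:EL} again, we get $V,m\in W^{1,p}_{\rm loc}$, and then $\varphi\in W^{2,p}_{\rm loc}\subset C^1$ for $p>2$. Lemma~\ref{lem:zeros}, applied to $(u,\bar v)$, shows that the zero set $Z$ of $\varphi$ is discrete.

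\smallskip\noindent\emph{Step 2: the Hopf differential.}
Put $Q:=\bar v\,\p u-u\,\p\bar v$. Then $Q\in W^{1,p}_{\rm loc}$, and $Q\in L^1(\C)$ because $\varphi\in L^4$ and $\nabla\varphi\in L^{4/3}$. From \eqref{eq:system} and its complex conjugate,
\[
2\pb Q=w_-(\bar u\,\p u-u\,\p\bar u)+w_+(\bar v\,\p v-v\,\p\bar v)-|u|^2\p w_-+|v|^2\p w_+ .
\]
The same equations give
\[
\bar u\,\p u-u\,\p\bar u=\p|u|^2-w_+u\bar v,\qquad \bar v\,\p v-v\,\p\bar v=w_-u\bar v-\p|v|^2 .
\]
On substitution, the terms containing $u\bar v$ cancel, and we are left with
\[
2\pb Q=(\rho\,\p V-V\p\rho)+(\tau\,\p m-m\,\p\tau).
\]
By \eqref{eq:EL}, both brackets vanish almost everywhere. So $Q$ is entire and integrable, which forces $Q\equiv0$.

\smallskip\noindent\emph{Step 3: the Gauss map.}
Define $G:=v/\bar u$ as a map from $\C\setminus Z$ to the Riemann sphere. Where $u\ne0$ we have
\[
\pb G=-\frac{\bar Q}{\bar u^2}=0,\qquad 2\p G=\frac{w_-|u|^2-w_+|v|^2}{\bar u^2}=-\frac{V\rho+m\tau}{\bar u^2}.
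\]
Where $v\neq0$, the analogous formulas hold for $1/G$. Thus $G$ is meromorphic on $\C\setminus Z$. Set
\[
y:=\frac{\tau}{\rho}=\frac{|G|^2-1}{|G|^2+1}.
\]
By \eqref{eq:EL}, $m=y_+V/\eps$. The spherical derivative of $G$ is therefore
\[
G^\sharp:=\frac{2|G'|}{1+|G|^2}=V+my=V\big(1+y_+^2/\eps\big).
\]
This quantity is bounded near each point of $Z$. Hence $G$ extends continuously, and so meromorphically, to $\C$. It is not constant, since $V=\rho>0$ on $\C\setminus Z$. By Picard's theorem it omits at most two values.

Now $V^2+\eps m^2=(G^\sharp)^2/(1+y_+^2/\eps)$. Here $(G^\sharp)^2$ is the Jacobian of $G$ with respect to the round metric, and $y$ is the height function on the target sphere. The area formula gives
\[
E(V,m)=\int_\C\frac{(G^\sharp)^2}{1+y_+^2/\eps}\ge2\pi\int_{-1}^1\frac{\dd y}{1+y_+^2/\eps}=2\pi\Big(1+\sqrt\eps\arctan\frac1{\sqrt\eps}\Big).
\]
This proves \eqref{eq:sharp}. For the pair \eqref{eq:example}, the same computation with $G=-z$ gives equality. Finally, letting $\eps\to0$ in \eqref{eq:sharp} for a fixed critical pair yields $\int V^2\ge2\pi$.
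\end{proof}

\subsection{From the mass to the boundary condition}
We first turn Theorem~\ref{thm:zero} into an inequality for scalar functions.

\begin{lem}\label{lem:scalar}
Let $V\ge0$ be bounded and compactly supported, with $0<\int V^2\le2\pi$. Let $w\ge V$ be measurable, with $c\eta\le w\le C\eta$ for some $c,C>0$. Then
\[
\int_\C\Big(\frac{|2\pb h|^2}{w}+w|h|^2\Big)\ge2\int_\C V|h|^2\qquad\text{for all }h\in C_0^\infty(\C).
\]
\end{lem}

\begin{proof}
Let $X$ be the Hilbert space of all $h\in L^2_{\rm loc}$ with $\pb h\in L^2_{\rm loc}$ for which the left-hand side, denoted by $\|h\|_X^2$, is finite. For $\chi\in C_0^\infty$ one has $\|\nabla(\chi h)\|_2=\|2\pb(\chi h)\|_2$, so $X$ embeds compactly into $L^2_{\rm loc}$. Hence
\[
\mu:=\inf\Big\{\|h\|_X^2\colon \int V|h|^2=1\Big\}
\]
is attained at some $u\in X$, and $\mu>0$. With $v:=2\pb u/w$, the Euler--Lagrange equation reads $2\p v=(w-\mu V)u$.

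Assume that $\mu<2$, and put $V':=\mu V/2$ and $m':=w-V'\ge0$. Both functions belong to $L^2$, and $\varphi=(u,v)$ solves \eqref{eq:system} for the pair $(V',m')$.

We check that $\varphi\in L^4$. We have $\int\eta|\varphi|^2<\infty$ and $|\cT\varphi|\le C\eta|\varphi|$. Since $\eta^{1/2}\in L^4$, it follows that $\cT\varphi\in L^{4/3}$. Therefore $\varphi_0:=\cT^{-1}\cT\varphi$ lies in $L^4$, and in particular $\int\eta|\varphi_0|^2<\infty$. The difference $\varphi-\varphi_0$ is harmonic, so the circular means of $|\varphi-\varphi_0|^2$ are non-decreasing in the radius. As $\int\eta|\varphi-\varphi_0|^2<\infty$ while $\int\eta=\infty$, we get $\varphi=\varphi_0$.

Thus $(V',m')$ is critical and $\int V'^2<2\pi$, which contradicts Theorem~\ref{thm:zero}. Hence $\mu\ge2$.
\end{proof}

Choosing $w$ optimally outside $\Omega$ produces the boundary term.

\begin{prop}\label{prop:form}
Let $\Omega\subset\C$ be a bounded Lipschitz open set, and let $V\in C(\ov\Omega)$ be positive with $\int_\Omega V^2\le2\pi$. Then for all $u\in H^{1/2}(\Omega)$ with $\pb u\in L^2(\Omega)$,
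\begin{equation}\label{eq:form}
\int_\Omega\frac{|2\pb u|^2}{V}+\int_{\p\Omega}|u|^2\,\dd s\ge\int_\Omega V|u|^2 .
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:known}\,(i), we may assume that $u\in C_0^\infty(\C)$. Let $F\subset\Omega$ be a compact set of positive measure, let $h\in C_0^\infty(\C)$, and let $B$ be a disc containing $F$ and $\operatorname{supp}h$. For $\delta>0$, apply Lemma~\ref{lem:scalar} to the potential $V\mathbf 1_F$ and the weight
\[
w:=V\ \text{ on }F,\qquad w:=\frac{|2\pb h|+\delta}{|h|+\delta}\ \text{ on }B\setminus F,\qquad w:=\eta\ \text{ on }\C\setminus B .
\]
On $B\setminus F$ we have $|2\pb h|^2/w+w|h|^2\le2|2\pb h||h|+\delta(|2\pb h|+|h|)$. Letting $\delta\to0$, we obtain
\begin{equation}\label{eq:relaxed}
\int_F\Big(\frac{|2\pb h|^2}V-V|h|^2\Big)+2\int_{\C\setminus F}|2\pb h||h|\ge0 .
\end{equation}

Let $j_\kappa\ge0$ be a radial mollifier supported in $\{|z|\le\kappa\}$, and put
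\[
\chi_\kappa:=\Big(\frac{j_\kappa*\mathbf 1_\Omega+\kappa}{1+\kappa}\Big)^{1/2}.
\]
This function is smooth and bounded by $1$. It equals $1$ near $F$ for small $\kappa$, and it converges to $\mathbf 1_\Omega$ almost everywhere as $\kappa\to0$. For $h=\chi_\kappa u$ we have
\[
2|2\pb h||h|\le2\chi_\kappa^2|2\pb u||u|+|\nabla\chi_\kappa^2|\,|u|^2 .
\]
Since $\nabla\mathbf 1_\Omega=-n\,\dd s$ in the sense of distributions,
\[
\int_\C|\nabla\chi_\kappa^2|\,|u|^2\le\int_{\p\Omega}j_\kappa*|u|^2\,\dd s\longrightarrow\int_{\p\Omega}|u|^2\,\dd s\qquad(\kappa\to0).
\]
So \eqref{eq:relaxed} gives
\[
\int_F\Big(\frac{|2\pb u|^2}V-V|u|^2\Big)+2\int_{\Omega\setminus F}|2\pb u||u|+\int_{\p\Omega}|u|^2\,\dd s\ge0 .
\]
Exhausting $\Omega$ by compact sets $F$, we arrive at \eqref{eq:form}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $\varphi=(u,v)$, so that $2\pb u=\lambda Wv$, $-2\p v=\lambda Wu$, and $v=-nu$ on $\p\Omega$. Formula \eqref{eq:green} gives
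\begin{equation}\label{eq:balance}
\lambda\int_\Omega W|v|^2+\int_{\p\Omega}|u|^2\,\dd s=\lambda\int_\Omega W|u|^2 .
\end{equation}
If $\lambda=0$, then $\varphi$ has zero trace. By Green's formula, its extension by zero is annihilated by $\cT$ on $\C$, so $\varphi=0$. Hence $\lambda\ne0$. Applying $\mathsf C$ if necessary, we may assume that $\lambda>0$, and then $u\ne0$.

Suppose that $\lambda^2\int_\Omega W^2<2\pi$. Choose $t>1$ such that $V:=t\lambda W$ satisfies $\int_\Omega V^2\le2\pi$. Then \eqref{eq:form} reads
\[
\frac\lambda t\int_\Omega W|v|^2+\int_{\p\Omega}|u|^2\,\dd s\ge t\lambda\int_\Omega W|u|^2 ,
\]
which contradicts \eqref{eq:balance}.
\end{proof}

\section{Decomposition of $\sfD_\Sigma$ in spherical coordinates}\label{sec:decomp}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Lemma~\ref{lem:stereo} and Proposition~\ref{prop:known}\,(ii), the operator $\sfK_\Sigma$ is self-adjoint. Its domain lies in $H^{1/2}(\Sigma)$, so its resolvent is compact. The conjugation $\mathsf C$ shows that the spectrum is symmetric. Since $\int_{\Omega_\Sigma}W_0^2=|\Sigma|<4\pi$, the bounds follow from Theorem~\ref{thm:planar}. On the upper hemisphere, where $\nu=(0,0,-1)$, the constant $(1,0)^\top$ is an eigenfunction with eigenvalue $1$. This gives the equality case.
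\end{proof}

We now separate variables. Write $x=r\xi$ and $f_\pm:=2^{-1/2}(\Psi^\uparrow\pm\ii\Psi^\downarrow)$, and define a unitary map
\[
\sfU\colon L^2(\cC_\Sigma;\C^4)\to L^2(\R_+\times\Sigma;\C^2)^2,\qquad \sfU\Psi=(F_1,F_2):=\big(rf_+,\,-r(\sigma\cdot\xi)f_-\big).
\]
Condition \eqref{eq:MIT} is equivalent to $(\sigma\cdot\nu)f_\pm=\mp f_\pm$. Since $\nu\perp\xi$, the matrices $\sigma\cdot\nu$ and $\sigma\cdot\xi$ anticommute. Hence \eqref{eq:MIT} is equivalent to
\begin{equation}\label{eq:bcF}
(\sigma\cdot\nu)F_1=-F_1,\qquad(\sigma\cdot\nu)F_2=-F_2 .
\end{equation}
When $\Psi$ is replaced by $\cD\Psi$, the pair $(f_+,f_-)$ is replaced by $(\sigma\cdot\nabla f_-,\,-\sigma\cdot\nabla f_+)$. We use the standard identity \cite[\S4.6]{T92}
\[
r\,\sigma\cdot\nabla f=(\sigma\cdot\xi)\Big(\p_r-\frac{\cK}r\Big)(rf)
\]
and the anticommutation relation from Lemma~\ref{lem:stereo}. They give
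\begin{equation}\label{eq:action}
\sfU\cD\Psi=\Big(-\p_rF_2-\frac{\cK F_2}r,\ \ \p_rF_1-\frac{\cK F_1}r\Big).
\end{equation}

For $\psi\in C_0^\infty(\R_+;\C^2)$ and a function $f\colon\Sigma\to\C^2$, set
\[
\psi\otimes f:=\sfU^{-1}(\psi_1f,\psi_2f).
\]
For fixed $\psi$, the map $f\mapsto\psi\otimes f$ is bounded from $L^2$ to $L^2$ and from $H^1$ to $H^1$, hence from $H^{1/2}$ to $H^{1/2}$. By \eqref{eq:action}, it is bounded from $H^{1/2}_\cK(\Sigma)$ to $H^{1/2}_\cD(\cC_\Sigma)$. By the density of smooth functions, it is compatible with traces. In view of \eqref{eq:bcF}, we conclude that
\begin{equation}\label{eq:product}
\psi\otimes f\in\dom\sfD_\Sigma\qquad\text{for all }f\in\dom\sfK_\Sigma .
\end{equation}

Let $(f_j)$ be an orthonormal basis of $L^2(\Sigma;\C^2)$ with $\sfK_\Sigma f_j=\lambda_jf_j$. Let $\cG\subset\dom\sfD_\Sigma$ be the space of finite sums $\Psi=\sum_j\psi_j\otimes f_j$ with $\psi_j\in C_0^\infty(\R_+;\C^2)$. For such $\Psi$, formula \eqref{eq:action} yields
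\begin{equation}\label{eq:sum}
\sfD_\Sigma\Psi=\sum_j(\mathbf d_{\lambda_j}\psi_j)\otimes f_j,\qquad\|\sfD_\Sigma\Psi\|^2=\sum_j\|\mathbf d_{\lambda_j}\psi_j\|^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By Theorem~\ref{thm:gap} and Lemma~\ref{lem:1D}, every $\mathbf d_{\lambda_j}$ is essentially self-adjoint. By \eqref{eq:sum}, the restriction of $\sfD_\Sigma$ to $\cG$ is unitarily equivalent to their algebraic direct sum, so it is essentially self-adjoint too. The operator $\sfD_\Sigma$ is a symmetric extension of this restriction and therefore has the same closure. In particular, $\cG$ is a core for $\ov{\sfD_\Sigma}$.

(ii) Let $\Psi\in\cH_\Sigma$. Hardy's inequality along the rays of the cone gives $\|\Psi/r\|\le2\|\p_r\Psi\|$. Choose radial functions $\chi_k\in C_0^\infty(\R^3\setminus\{0\};[0,1])$ that equal $1$ for $1/k\le r\le k$ and satisfy $|\nabla\chi_k|\le C/r$. Then $\chi_k\Psi\in\dom\sfD_\Sigma$, and $\chi_k\Psi\to\Psi$ in $H^1$ by dominated convergence. Hence $\cH_\Sigma\subset\dom\ov{\sfD_\Sigma}$.

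By Lemma~\ref{lem:stereo}, the planar condition in (ii) is equivalent to $\dom\sfK_\Sigma\subset H^1(\Sigma;\C^2)$. If $\dom\ov{\sfD_\Sigma}=\cH_\Sigma$, then this inclusion follows from \eqref{eq:product}.

Conversely, assume that the inclusion holds, so that $\cG\subset\cH_\Sigma$. The closed graph theorem and the invertibility of $\sfK_\Sigma$ give $\|f\|_{H^1(\Sigma)}\le C\|\sfK_\Sigma f\|$ on $\dom\sfK_\Sigma$. Let $\Psi=\sum_j\psi_j\otimes f_j\in\cG$ and $F=\sfU\Psi$. By Lemma~\ref{lem:1D} and \eqref{eq:sum},
\begin{align*}
\|\nabla\Psi\|^2&\le C\int_0^\infty\Big(\|\p_rF(r,\cdot)\|^2_{L^2(\Sigma)}+r^{-2}\|F(r,\cdot)\|^2_{H^1(\Sigma)}\Big)\dd r\\
&\le C'\sum_j\big(\|\psi_j'\|^2+\lambda_j^2\|\psi_j/r\|^2\big)\le C''\|\sfD_\Sigma\Psi\|^2 .
\end{align*}
Since $\cG$ is a core and $\cH_\Sigma$ is closed in $H^1$, we get $\dom\ov{\sfD_\Sigma}\subset\cH_\Sigma$. The assertion about $C^2$-boundaries follows from Proposition~\ref{prop:known}\,(iii).

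(iii) In this case $f_j\in H^1(\Sigma;\C^2)$. As $\cG$ is a core, it suffices to approximate each $f_j$ in $H^1(\Sigma)$ by functions in $C^\infty(\ov\Sigma)$ that satisfy the boundary condition. Let $P$ be a smooth matrix function on $\ov\Sigma$ whose boundary value is the projection $\frac12(I_2+\sigma\cdot\nu)$. Then $Pf_j\in H^1_0(\Sigma)$. Choose $g_k\in C^\infty(\ov\Sigma)$ and $h_k\in C_0^\infty(\Sigma)$ with $g_k\to f_j$ and $h_k\to Pf_j$ in $H^1$. The functions $(I_2-P)g_k+h_k$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
For $\Psi\in\cG$ we have $\|\Psi/|x|\|^2=\sum_j\|\psi_j/r\|^2$. Thus \eqref{eq:hardy} follows on $\cG$ from \eqref{eq:sum} and Lemma~\ref{lem:1D}, and it extends to $\dom\ov{\sfD_\Sigma}$ by Fatou's lemma. Optimality follows by taking a single term with $|\lambda_j|=\lambda_\Sigma$. The universal lower bound on the constant comes from Theorem~\ref{thm:gap}.

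By \eqref{eq:hardy},
\[
\|\mathbb V\Psi\|\le\gamma\big(\lambda_\Sigma-\tfrac12\big)^{-1}\|\ov{\sfD_\Sigma}\Psi\|\qquad\text{for all }\Psi\in\dom\ov{\sfD_\Sigma}.
\]
The remaining assertions therefore follow from the theorems of W\"ust and Kato--Rellich \cite[Chap.~V, \S4]{Ka95}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
Let $\sfA$ be the operator in question. Choose finitely many real functions $\chi_i\in C_0^\infty(\R^3)$ with $\sum_i\chi_i^2=1$ on $\ov U$, such that near $\operatorname{supp}\chi_i$ the set $U$ coincides with a model set $U_i$. Here $U_i$ is either $\R^3$ or one of the sets listed in the statement. The MIT bag operator $\sfA_i$ on $U_i$, which is the free Dirac operator if $U_i=\R^3$, is self-adjoint on its $H^1$-domain. This follows from \cite{OV18,BHM20}, \cite{Pa25}, or Theorem~\ref{thm:main}.

Since $\sum_i\chi_i\nabla\chi_i=0$ in $U$, we have $(\sfA\Psi,\Phi)=\sum_i(\sfA_i\chi_i\Psi,\chi_i\Phi)$ for $\Psi,\Phi\in\dom\sfA$. Hence $\sfA$ is symmetric.

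Let $\Psi\in\dom\sfA^*$. For every $\Phi\in\dom\sfA_i$ we have $\chi_i\Phi\in\dom\sfA$ and
\[
(\sfA_i\Phi,\chi_i\Psi)=(\chi_i\Phi,\sfA^*\Psi)+(\ii(\alpha\cdot\nabla\chi_i)\Phi,\Psi).
\]
The right-hand side is continuous in $\Phi$ with respect to the $L^2$-norm. So $\chi_i\Psi\in\dom\sfA_i^*=\dom\sfA_i$, and therefore $\Psi=\sum_i\chi_i^2\Psi\in\dom\sfA$.
\end{proof}

\appendix
\section{Two lemmas on planar Dirac systems}\label{app}
Both statements are standard, and we include short proofs.

\begin{lem}\label{lem:Lq}
Let $P\in L^2(\C;\C^{2\times2})$, and let $\varphi\in L^4$ solve $\cT\varphi=P\varphi$. Then $\varphi\in L^q$ for all $q\in[4,\infty)$.
\end{lem}

\begin{proof}
By Subsection~\ref{ssec:free} and H\"older's inequality, $\cT^{-1}P$ is bounded in $L^q$ for $2<q<\infty$, with norm at most $C_q\|P\|_2$. Fix $q>4$. Write $P=P_1+P_2$, where $P_2$ is bounded and compactly supported, and $\|P_1\|_2$ is so small that $\cT^{-1}P_1$ has norm less than $1$ in both $L^4$ and $L^q$. Then
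\[
(1-\cT^{-1}P_1)\varphi=\cT^{-1}P_2\varphi\in L^4\cap L^q .
\]
The Neumann series for $\varphi$ converges in both spaces, which proves the claim.
\end{proof}

The next lemma is a form of Carleman's similarity principle. The same argument is used in \cite{AQ26}.

\begin{lem}\label{lem:zeros}
Let $\Phi\in C^1(\C;\C^2)$ satisfy $|\pb\Phi|\le c|\Phi|$ with a locally bounded function $c$. If $\Phi\not\equiv0$, then its zero set is discrete.
\end{lem}

\begin{proof}
Put $B:=(\pb\Phi)\Phi^*/|\Phi|^2$ where $\Phi\ne0$, and $B:=0$ elsewhere. Then $B$ is locally bounded and $\pb\Phi=B\Phi$. On a disc of radius $\delta$, the Cauchy transform $\mathsf S$ is a right inverse of $\pb$. It has norm $O(\delta)$ in $L^\infty$ and maps $L^\infty$ into $W^{1,p}$ for all finite $p$.

For small $\delta$, the equation $M=I_2-\mathsf S(MB)$ therefore has a solution $M\in W^{1,p}$ with $\|M-I_2\|_\infty<1$. Then $\pb(M\Phi)=0$, and $M\Phi$ has the same zeros as $\Phi$ in the disc. So near each point, $\Phi$ either vanishes identically or has only isolated zeros. The claim follows because $\C$ is connected.
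\end{proof}

\end{document}
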